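\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Fb}{\overline{\F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title{Component groups of optimal quotients of $J_1(p)$}
\author{Claude}
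\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every prime $p$, the N\'eron model of any optimal quotient of $J_1(p)$ has connected fibres. This answers a question of Takahashi recorded by Conrad, Edixhoven and Stein. The proof rests on a description of the kernels of Mazur's Eisenstein primes on $J_1(p)$, including those above $2$ and $3$, which uses the unbounded denominators theorem. We also determine the component groups of the optimal quotients for all the curves between $X_1(p)$ and $X_0(p)$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec intro}

\subsection{Statement of the main results} \label{subsec results}

Let $p \geqslant 5$ be a prime, and let $J_1(p)$ be the Jacobian of the modular curve $X_1(p)$ over $\Q$. All abelian varieties, subvarieties and quotients below are defined over $\Q$. For an abelian variety $A$, we write $\Phi(A)$ for the group of connected components of the fibre over $\Fb_p$ of its N\'eron model. An \emph{optimal quotient} of an abelian variety is a quotient by an abelian subvariety. Every newform $f$ of weight $2$ on $\Gamma_1(p)$ gives rise to an optimal quotient $A_f$ of $J_1(p)$.

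Conrad, Edixhoven and Stein proved that $\Phi(J_1(p))=0$. In the same paper they record a question of Takahashi, who asked whether $\Phi(A_f)$ is trivial for every newform $f$ \cite[Section 6]{CES03}. We show that the answer is positive, for all optimal quotients.

\begin{theorem} \label{thm main}
If $A$ is an optimal quotient or an abelian subvariety of $J_1(p)$, then $\Phi(A)=0$.
\end{theorem}

Since $A$ has good reduction outside $p$, all the fibres of its N\'eron model over $\Z$ are geometrically connected. In particular, the Tamagawa numbers at the finite places in the Birch and Swinnerton-Dyer formula for $A_f$ are all equal to $1$.

Theorem \ref{thm main} also determines the component groups for the intermediate curves. Put $\Delta=(\Z/p\Z)^\times/\{\pm1\}$. For a subgroup $H$ of $\Delta$, let $J_H(p)$ be the Jacobian of $X_H(p)=X_1(p)/H$, and let $\Sigma_H$ be the kernel of the pull-back $J_H(p)\to J_1(p)$. This finite cyclic group is unramified at $p$, so its points can be specialised to the N\'eron fibre.

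\begin{theorem} \label{thm JH}
Let $H$ be a subgroup of $\Delta$. For every abelian subvariety $B$ of $J_H(p)$, specialisation gives an isomorphism
\begin{equation*}
B\cap\Sigma_H \xrightarrow{\ \cong\ } \Phi(B),
\end{equation*}
and the map $\Phi(B)\to\Phi(J_H(p))$ is injective. For every optimal quotient $A$ of $J_H(p)$, the map $\Phi(J_H(p))\to\Phi(A)$ is surjective, and $\Phi(A)$ is cyclic of order $|A^\vee\cap\Sigma_H|$.
\end{theorem}

\begin{corollary} \label{cor newforms}
Let $f$ be a newform of weight $2$ and level $p$ whose character $\varepsilon$ is trivial on $H$, and let $A_{f,H}$ be the associated optimal quotient of $J_H(p)$. Then
\begin{equation*}
|\Phi(A_{f,H})|=\begin{cases}
1 & \textrm{if } \varepsilon\neq1,\\
n_f/\gcd(n_f,[\Delta:H]) & \textrm{if } \varepsilon=1,
\end{cases}
\end{equation*}
where, for $\varepsilon=1$, the integer $n_f$ is the order of the component group of the optimal quotient of $J_0(p)$ associated with $f$.
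\end{corollary}

To prove Theorem \ref{thm main}, we localise at a maximal ideal $\m$ of the Hecke algebra $\T$ of $J_1(p)$. Let $\ell$ be its residue characteristic, $\rb_\m$ the associated semisimple Galois representation, and $\omega$ the cyclotomic character modulo $\ell$. The absence of cusp forms of weight $2$ and level $1$ allows one to discard every $\m$ except those with $\rb_\m\cong1\oplus\omega$. Such ideals exist for each $\ell$ dividing the numerator $n$ of $(p-1)/12$, and newforms with nontrivial character of $\ell$-power order may belong to them. At these ideals the component group varies within an isogeny class, so optimality has to be used. It enters through the following result, in which $I_p$ is an inertia group at $p$.

\begin{theorem} \label{thm kernel}
Let $\m$ be a maximal ideal of $\T$ of residue characteristic $\ell\neq p$ such that $\rb_\m\cong1\oplus\omega$. Then
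\begin{equation*}
\dim_{\T/\m} J_1(p)[\m]=2 \qquad\textrm{and}\qquad \dim_{\T/\m} J_1(p)[\m]^{I_p}=1.
\end{equation*}
Moreover, the completion $\T_\m$ is Gorenstein, and the $\m$-adic Tate module of $J_1(p)$ is free of rank $2$ over it.
\end{theorem}

\subsection{Comparison with known results} \label{subsec known}

Mazur and Rapoport showed that $\Phi(J_0(p))$ is cyclic of order $n$ \cite[Appendix]{Maz77}. The component groups of the optimal quotients of $J_0(p)$ were determined by Mestre and Oesterl\'e \cite{MO89} for elliptic curves, and by Emerton \cite{Eme03} in higher dimension. Emerton's results include the surjectivity in Theorem \ref{thm JH} for $H=\Delta$. They also identify $n_f$ with the order of the rational torsion subgroup of $A_{f,\Delta}$. We do not study the rational torsion of optimal quotients here.

Conrad, Edixhoven and Stein \cite{CES03} computed $\Phi(J_H(p))$ for every $H$ by constructing a regular model of $X_H(p)$. This gives the case $A=J_1(p)$ of Theorem \ref{thm main}. Their theorem does not pass formally to quotients: Papikian and Rabinoff \cite{PR16} gave examples of optimal quotients of Jacobians for which the map on component groups is not surjective. We do not use the results of \cite{CES03} or \cite{Eme03}. For elliptic curves, Theorem \ref{thm main} can be deduced from \cite{MO89} and the knowledge of the $X_1(p)$-optimal curves; see \cite{SW04} for the Neumann--Setzer family. The restriction to prime level cannot simply be dropped, since $X_1(14)$ is an elliptic curve of minimal discriminant $-28$.

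For $J_0(p)$, the multiplicity one and Gorenstein properties at the Eisenstein primes are due to Mazur \cite[Chapter II]{Maz77}. There the kernel of an Eisenstein prime is unramified at $p$, whereas Theorem \ref{thm kernel} says that it is ramified on $J_1(p)$. We borrow from Mazur the use of $q$-expansions to bound the \'etale part of the kernel, and of Herbrand's theorem to split extensions. The use of level lowering to control component groups at the other maximal ideals goes back to Ribet \cite{Rib90}, and appears in \cite{MO89,Eme03}. For recent work on Eisenstein congruences for the groups $\Gamma_1(N)$, see \cite{HPWW26}.

The remaining ingredient is that $J_1(p)$ has no subgroup scheme $\mu_\ell$ over $\Z[1/p]$ (Proposition \ref{pro mu}). Such subgroups of modular Jacobians were studied by Mazur and by Vatsal \cite{Vat05}. Chi, Liu and Nie \cite{CLN26}, following an idea of Yin, used the unbounded denominators theorem \cite{CDT25} to lift modular parametrisations through isogenies. Adapting their argument, Najman, Nie, Wei, Zhu and Zou proved a result containing the case $\ell=2$ of Proposition \ref{pro mu} \cite[Theorem 1.6]{NNWZZ26}. The method of Section \ref{sec mu} is theirs, and we give the details for all $\ell\neq p$.

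\subsection{Organisation of the paper}

Section \ref{sec hecke} collects the facts we need about the Hecke algebra and its Galois representations. We rule out subgroups of multiplicative type in Section \ref{sec mu}, and deduce Theorem \ref{thm kernel} in Section \ref{sec kernel}. Theorem \ref{thm main} is proved in Section \ref{sec components}. The curves $X_H(p)$ are treated in Section \ref{sec JH}.

\section{Galois representations in prime level} \label{sec hecke}

Write $G=\Gal(\Qb/\Q)$. For each prime $v$ we fix a place of $\Qb$ above $v$, with decomposition group $G_v$ and inertia group $I_v$.

We use the model $X$ of $X_1(p)$ which classifies elliptic curves with an embedding of $\mu_p$. It is isomorphic over $\Q$ to the model which classifies points of order $p$, by an isomorphism inverting the diamond operators. The curve $X$ has a smooth proper model $\XX$ over $R=\Z[1/p]$. The cusp $\infty$ is a section of $\XX$, and the $q$-expansion identifies the completion of $\XX$ along it with $\operatorname{Spf}R[[q]]$. Put $J=\mathrm{Pic}^0(X)$ and $\JJ=\mathrm{Pic}^0(\XX/R)$. Let $\T\subset\End(J)$ be the ring generated by all the Hecke operators $T_m$ and the diamond operators $\langle d\rangle$, acting by Picard functoriality.

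There are no oldforms in weight $2$ and level $p$. Hence $\T\otimes\Q$ is a product of number fields, and $J$ is isogenous to the product of the $A_f$ over the Galois orbits of newforms. These factors are simple and pairwise non-isogenous over $\Q$ \cite{Rib80}. Every abelian subvariety $B$ of $J$ is therefore stable under $\T$. We denote by $\T_B$ the image of $\T$ in $\End(B)$.

We will use the following standard facts; see \cite[Sections 1.7 and 3.1]{DDT97} for the first two and \cite[Chapters V and VI]{DR73} for the third.
\begin{enumerate}
\item[(a)] For every prime $\ell$, the rational Tate module $V_\ell J$ is free of rank $2$ over $\T\otimes\Q_\ell$. For a prime $r\nmid\ell p$, it is unramified at $r$, and the characteristic polynomial of Frobenius is $x^2-T_rx+r\langle r\rangle$.
\item[(b)] For $\ell\neq p$, each two-dimensional factor of $V_\ell J$ has conductor exponent $1$ at $p$. Thus $(V_\ell J)^{I_p}$ is free of rank $1$ over $\T\otimes\Q_\ell$.
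\item[(c)] If $f$ has trivial character, then $A_f$ has purely toric reduction at $p$. Otherwise $A_f$ acquires good reduction over $\Q_p(\zeta_p)$.
\end{enumerate}
The analogues of (a) and (b) for $V_\ell B$ over $\T_B\otimes\Q_\ell$ follow.

Let $\m$ be a maximal ideal of $\T$, with residue field $k$ of characteristic $\ell$. Let $\rb_\m\colon G\to\GL_2(k)$ be the semisimple representation whose Frobenius polynomials are the reductions of those in (a). Its determinant is the product of $\omega$ and a character of conductor dividing $p$. By the Chebotarev density theorem, the trace and determinant of $V_\ell J$ take values in $\T\otimes\Z_\ell$. The Cayley--Hamilton identity therefore holds on $J[\ell^\infty]$, and gives
\begin{equation} \label{eq CH}
\sigma^2-\operatorname{tr}\rb_\m(\sigma)\,\sigma+\det\rb_\m(\sigma)=0 \quad\textrm{on } J[\m] \qquad(\sigma\in G).
\end{equation}

\begin{lemma} \label{lem ss}
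For every abelian subvariety $B$ of $J$, the semisimplification of the $\T[G]$-module $B[\ell]_\m$ is a direct sum of copies of $\rb_\m$.
\end{lemma}

\begin{proof}
This module is the reduction modulo $\ell$ of a $\T[G]$-stable lattice in $(V_\ell B)_\m$, and the composition factors of such a reduction do not depend on the lattice. By (a), the space $(V_\ell B)_\m$ is a sum of two-dimensional representations over finite extensions $E$ of $\Q_\ell$. Choose a $G$-stable $\mathcal{O}_E$-lattice in each of them. Its reduction modulo $\ell$ is a successive extension of representations over the residue field $k_E$, each with semisimplification $\rb_\m\otimes_kk_E$. As a $k[G]$-module, the latter is a sum of copies of $\rb_\m$.
\end{proof}

A finite $G$-module is \emph{finite at $\ell$} if its restriction to $G_\ell$ is the generic fibre of a finite flat group scheme over $\Z_\ell$. This property passes to subquotients, by taking schematic closures. Recall also that a finite flat group scheme of order $\ell$ over $\Z_\ell$ is either \'etale or has \'etale Cartier dual \cite{TO70}.

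\begin{lemma} \label{lem level one}
There is no irreducible representation $G\to\GL_2(\Fb_\ell)$ with finite image and determinant $\omega$ which is unramified outside $\ell$ and finite at $\ell$.
\end{lemma}

\begin{proof}
For $\ell=2$ and $\ell=3$, there is no irreducible two-dimensional representation unramified outside $\ell$, by Tate \cite{Tat94} and Serre \cite[p.~710]{Ser86}. For $\ell\geqslant5$, such a representation would be odd, of Serre level $1$ and Serre weight $2$ \cite[Proposition 4]{Ser87}. By the level one case of Serre's conjecture \cite{Kha06}, it would come from $S_2(\SL_2(\Z))=0$.
\end{proof}

\begin{lemma} \label{lem unramified}
If $\ell\neq p$ and $\rb_\m$ is unramified at $p$, then $\rb_\m\cong1\oplus\omega$.
\end{lemma}

\begin{proof}
The determinant is unramified at $p$, so it equals $\omega$. By Lemma \ref{lem ss}, the constituents of $\rb_\m$ are subquotients of $J[\ell]$, hence are finite at $\ell$. By Lemma \ref{lem level one}, the representation $\rb_\m\otimes\Fb_\ell$ is a sum of two characters. They are unramified outside $\ell$ and of order prime to $\ell$, so they are powers of $\omega$. Each of them thus comes from a group scheme of order $\ell$ over $\Z_\ell$, and must be $1$ or $\omega$. Their product is $\omega$, which gives the result.
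\end{proof}

The last lemma is Mazur's bound for the \'etale part of $\JJ[\m]$.

\begin{lemma} \label{lem etale}
If $\ell\neq p$, then $\dim_k\JJ(\Fb_\ell)[\m]\leqslant1$.
\end{lemma}

\begin{proof}
Send the class of a divisor $D$ with $\ell D=\operatorname{div}(g)$ to $dg/g$. This defines a $\T$-equivariant injection
\begin{equation*}
\JJ(\Fb_\ell)[\ell]\otimes_{\F_\ell}\Fb_\ell\longrightarrow H^0(\XX_{\Fb_\ell},\Omega^1);
\end{equation*}
see \cite[Section II.14]{Maz77} and \cite[Chapter 2, Section 1]{Wil95}. Write the expansion of a differential $\xi$ as $\sum_m a_m(\xi)q^m\,dq/q$. Since $a_1(T_m\xi)=a_m(\xi)$, the map $\xi\mapsto(t\mapsto a_1(t\xi))$ embeds $H^0(\XX_{\Fb_\ell},\Omega^1)[\m]$ in $\Hom(k,\Fb_\ell)$. This space has dimension $[k:\F_\ell]$ over $\Fb_\ell$.
\end{proof}

\section{Subgroups of multiplicative type} \label{sec mu}

We use two results on subgroups of finite index in $\SL_2(\Z)$. The first is the unbounded denominators theorem \cite[Theorem 1.0.1]{CDT25}: a holomorphic modular form of integral weight for such a subgroup, whose expansion at $\infty$ lies in $\Z[[q]]$, is modular for a congruence subgroup. The second is Wohlfahrt's theorem \cite{Woh64}: a congruence subgroup which contains $-1$ and all the conjugates of $\bigl(\begin{smallmatrix}1&p\\0&1\end{smallmatrix}\bigr)$ in $\SL_2(\Z)$ contains $\Gamma(p)$.

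\begin{proposition} \label{pro mu}
Let $\ell\neq p$ be a prime, and let $L\subset J(\Qb)$ be a subgroup of order $\ell$ on which $G$ acts by $\omega$. Then the image of $L$ in $\JJ(\Fb_\ell)$ is nonzero.
\end{proposition}

For odd $\ell$ this means that $L$ does not exist, since $I_\ell$ acts trivially on $\JJ(\Fb_\ell)$.

\begin{proof}
Assume that $L$ reduces to zero.

\smallskip
\textbf{Step 1: construction of a covering.}
Let $\mathcal{L}$ be the closure of $L$ in $\JJ$. It is finite flat over $R$ and not \'etale at $\ell$, so its Cartier dual is \'etale over $R$. The Galois action on this dual is trivial, so it is the constant group $\Z/\ell\Z$. The dual of $\JJ\to\JJ/\mathcal{L}$ is therefore an isogeny onto $\JJ^\vee\cong\JJ$ with kernel $\Z/\ell\Z$. Pull it back by the Abel--Jacobi map based at $\infty$. We obtain an \'etale $\Z/\ell\Z$-torsor $\YY\to\XX$, with a section $y\in\YY(R)$ above $\infty$. The generic fibre $Y$ is geometrically connected, because the Abel--Jacobi map induces an isomorphism on first homology groups.

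Thus $Y(\C)$ is the compactification of $\Gamma\backslash\h$, where $\h$ is the upper half-plane and $\Gamma$ is a normal subgroup of index $\ell$ in $\pm\Gamma_1(p)$ containing $-1$. We choose the uniformisation so that $y$ is the cusp $i\infty$. Since the covering is unramified at the cusps, $\Gamma$ contains every parabolic element of $\Gamma_1(p)$.

Choose a generator $h$ of the extension $\Q(Y)/\Q(X)$. After multiplying it by a nonzero element of $\Z[j]$, we may assume that $h$ is integral over $\Z[j]$.

\smallskip
\textbf{Step 2: the expansion of $h$ at $y$ has integer coefficients.}
For $m$ large, $h/j^m$ is integral over $\Z[1/j]$. As $\YY$ is normal, this function is regular along $y$. By \'etaleness the completion of $\YY$ along $y$ is $\operatorname{Spf}R[[q]]$, so the coefficients of $h$ lie in $R$. It remains to show that they are $p$-integral.

Put $K=\Q(\zeta_\ell)$, $E=\Q_p(\zeta_\ell)$ and $\Lambda=\mathcal{O}_E[[q]]$. Let $F\subset E(\!(q)\!)$ be the fraction field of $\Lambda$. Expansion at $y$ embeds $K(Y)$ in $E(\!(q)\!)$. Every element of $\Q(X)$ is a quotient of modular forms on $\Gamma_1(p)$ with integer coefficients, so $K(X)\subset F$. By Kummer theory, $K(Y)=K(X)(u)$, where $u^\ell=g\in K(X)^\times$ and the divisor of $g$ is divisible by $\ell$.

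The ring $\Lambda$ is factorial. Each of its height one primes other than $(p)$ defines a valuation which is trivial on $K$. The restriction of this valuation to $K(X)$ is an integer multiple of the order at a closed point of $X_K$, so its value on $g$ is divisible by $\ell$. Moreover, every element of $1+q\Lambda$ is an $\ell$th power, since $\ell\neq p$. Hence $g=cw^\ell$ with $c\in E^\times$ and $w\in F^\times$. The element $u/w$ of $E(\!(q)\!)$ is then algebraic over $E$, so it belongs to $E$. This shows that $K(Y)\subset F$.

Now $h\in F$ is integral over $\Z[j]$, which is contained in the normal ring $\Lambda[1/q]$. Therefore $h\in\Lambda[1/q]$, as required.

\smallskip
\textbf{Step 3: conclusion.}
The function $h$ is holomorphic on $\h$. For $m$ large, $h\eta^{24m}$ is a holomorphic modular form for $\Gamma$ with expansion in $\Z[[q]]$, where $\eta$ is the Dedekind function. By the unbounded denominators theorem, $h$ is invariant under a congruence subgroup. The stabiliser of $h$ in $\pm\Gamma_1(p)$ is $\Gamma$, so $\Gamma$ is a congruence subgroup. Wohlfahrt's theorem gives $\Gamma(p)\subset\Gamma$. Since $\Gamma$ also contains $\pm\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$, it equals $\pm\Gamma_1(p)$, a contradiction.
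\end{proof}

\section{The kernel of an Eisenstein prime} \label{sec kernel}

Throughout this section, $\ell\neq p$ and $\rb_\m\cong1\oplus\omega$. Put $W=J[\m]$, which is nonzero by (a). By Lemma \ref{lem ss}, it has a $G$-stable filtration with quotients of order $\ell$, on each of which $G$ acts by $1$ or $\omega$. The identity \eqref{eq CH} becomes
\begin{equation} \label{eq CH2}
(\sigma-1)(\sigma-\omega(\sigma))=0\quad\textrm{on } W\qquad(\sigma\in G).
\end{equation}
Let $W^0$ be the kernel of the reduction map $W\to\JJ(\Fb_\ell)$. It is a $k$-subspace stable under $G_\ell$. We begin with the structure of $W$ at $\ell$.

\begin{lemma} \label{lem splitting}
The group $I_\ell$ acts on $W^0$ by $\omega$. There is a $k$-line $L\subset W$, fixed pointwise by $G$, such that $W=L\oplus W^0$.
\end{lemma}

\begin{proof}
The closure of $W^0$ in $\JJ_{\Z_\ell}$ is a connected finite flat group scheme. The filtration of $W$ induces on it a filtration with connected quotients of order $\ell$. These quotients have \'etale Cartier duals, so the same holds for the closure of $W^0$. This proves the first assertion.

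Let $L_0\subset W$ be a $G$-stable subgroup of order $\ell$. Its character is $1$ or $\omega$, and is determined by its restriction to $I_\ell$. If $L_0$ were contained in $W^0$, this character would be $\omega$, contrary to Proposition \ref{pro mu}. So $L_0$ injects into $W/W^0$. As $I_\ell$ acts trivially on this quotient, the character of $L_0$ is trivial. By Lemma \ref{lem etale}, we have $\dim_kW/W^0\leqslant1$. We may therefore take $L=kL_0$.
\end{proof}

\begin{proposition} \label{pro invariants}
We have $W^{I_p}=L$.
\end{proposition}

\begin{proof}
Put $V=W^{I_p}$ and $V^0=V\cap W^0$, so that $V=L\oplus V^0$. We will show that $V^0$ is $G$-stable and that $G$ acts on it by $\omega$. Proposition \ref{pro mu} then gives $V^0=0$.

\smallskip
\textbf{Case 1: $\ell=2$.}
Here $\omega=1$, and \eqref{eq CH2} says that $\sigma^2=1$ on $W$ for all $\sigma$. So $G$ acts on $W$ through an abelian group, and $V$ is $G$-stable. The module $V$ is unramified at $p$ by definition, at $2$ by Lemma \ref{lem splitting}, and at the other primes by good reduction. By Minkowski's theorem, $G$ acts trivially on $V$.

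\smallskip
\textbf{Case 2: $\ell$ is odd.}
By Lemma \ref{lem splitting}, all the constituents of $W/L$ have character $\omega$. If $\omega(\sigma)\neq1$, then $\sigma-1$ is invertible on $W/L$, and \eqref{eq CH2} shows that $\sigma$ acts on $W/L$ by the scalar $\omega(\sigma)$. Such elements generate $G$, so $G$ acts on $W/L$ by $\omega$. In particular $V$, which contains $L$, is $G$-stable. It is unramified outside $\ell$.

Let $K=\Q(\zeta_\ell)$ and $G_K=\ker\omega$. The map
\begin{equation*}
c\colon G_K\longrightarrow\Hom(V/L,L),\qquad \sigma\longmapsto\sigma-1,
\end{equation*}
is a homomorphism, and $c(\gamma\sigma\gamma^{-1})=\omega(\gamma)^{-1}c(\sigma)$ for $\gamma\in G$. It vanishes on $I_\ell\cap G_K$ by Lemma \ref{lem splitting}, so it is everywhere unramified. By class field theory, it factors through the $\omega^{-1}$-eigenspace of the $\ell$-part of the class group of $K$. This eigenspace is zero. For $\ell=3$ the class number is $1$. For $\ell\geqslant5$, Herbrand's theorem \cite[Theorem 6.17]{Was97} says that otherwise $\ell$ would divide the numerator of the Bernoulli number $B_2=1/6$.

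Hence $c=0$, and $G$ acts on $V$ through $\Gal(K/\Q)$. The group $I_\ell$ surjects onto $\Gal(K/\Q)$ and acts on $V^0$ by $\omega$. The same is therefore true of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm kernel}]
Proposition \ref{pro invariants} gives $\dim_kW^{I_p}=1$. By \eqref{eq CH2}, every $\sigma\in I_p$ satisfies $(\sigma-1)^2=0$ on $W$. The image of $I_p$ is thus an $\ell$-group, and it is cyclic since $\ell\neq p$. If $\sigma$ generates this image, then $\sigma-1$ embeds $W/W^{I_p}$ in $W^{I_p}$. Hence $\dim_kW\leqslant2$.

Let $M$ be the Pontryagin dual of $J[\m^\infty]$. By Nakayama's lemma it is a quotient of $\T_\m^2$, and by (a) it has the same rank over $\Z_\ell$. Hence $M\cong\T_\m^2$ and $\dim_kW=2$. The $\m$-adic Tate module is $\Hom(M,\Z_\ell)$. The Weil pairing, twisted by the Atkin--Lehner automorphism, is perfect and makes $\T$ self-adjoint. It gives $\Hom(M,\Z_\ell)\cong M$ as $\T_\m$-modules. So the Tate module is free. Its direct summand $\Hom(\T_\m,\Z_\ell)$ is then free as well, which means that $\T_\m$ is Gorenstein.
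\end{proof}

\section{Component groups for $J_1(p)$} \label{sec components}

Let $B$ be any abelian variety, with N\'eron model $\mathcal{B}$ over $\Z_p$ and identity component $\mathcal{B}^0$. For $\ell\neq p$, specialisation identifies $B[\ell^\infty]^{I_p}$ with $\mathcal{B}(\Fb_p)[\ell^\infty]$ \cite[Lemma 2]{ST68}. Since $\mathcal{B}^0(\Fb_p)$ is $\ell$-divisible, we get an exact sequence
\begin{equation} \label{eq Phi}
0\to\mathcal{B}^0(\Fb_p)[\ell^\infty]\to B[\ell^\infty]^{I_p}\to\Phi(B)[\ell^\infty]\to0,
\end{equation}
in which the first group is the maximal divisible subgroup of the second. We treat the primes $\ell\neq p$ with this sequence, and the prime $p$ separately.

\begin{proposition} \label{pro ell part}
Let $B$ be an abelian subvariety of $J$, and let $\ell\neq p$. Then $B[\ell^\infty]^{I_p}$ is divisible, so that $\Phi(B)[\ell^\infty]=0$.
\end{proposition}

\begin{proof}
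The group $B[\ell^\infty]$ is the direct sum of the groups $D=B[\m^\infty]$, where $\m$ runs over the maximal ideals above $\ell$. Fix $\m$, and let $d$ be the rank of the free $\Z_\ell$-module $\T_{B,\m}$. By (a) and (b), we have
\begin{equation*}
D\cong(\Q_\ell/\Z_\ell)^{2d},\qquad D^{I_p}\cong(\Q_\ell/\Z_\ell)^d\oplus P
\end{equation*}
for some finite $\ell$-group $P$. We have to show that $P=0$.

Suppose first that $\rb_\m$ is ramified at $p$. Its space of $I_p$-invariants then has dimension at most $1$ over $k$. By Lemma \ref{lem ss} and the left exactness of invariants,
\begin{equation*}
d+\dim_{\F_\ell}P[\ell]=\dim_{\F_\ell}D[\ell]^{I_p}\leqslant\tfrac12\dim_{\F_\ell}D[\ell]=d.
\end{equation*}
Hence $P=0$.

Suppose now that $\rb_\m$ is unramified at $p$. By Lemma \ref{lem unramified} and Theorem \ref{thm kernel}, the space $D^{I_p}[\m]\subset J[\m]^{I_p}$ has dimension at most $1$ over $k$. By Nakayama's lemma, the Pontryagin dual of $D^{I_p}$ is a quotient of $\T_{B,\m}$. It has rank $d$ over $\Z_\ell$, so it is isomorphic to $\T_{B,\m}$. In particular it is torsion-free, and $P=0$.
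\end{proof}

\begin{proposition} \label{pro p part}
For every abelian subvariety $B$ of $J$, we have $\Phi(B)[p]=0$.
\end{proposition}

\begin{proof}
Put $e=|\Delta|$ and $\tau=\sum_{d\in\Delta}\langle d\rangle$. Let $B'=\tau B$ and $B''=(e-\tau)B$. The simple factors of $B'$ come from newforms with trivial character, and those of $B''$ from newforms with nontrivial character. Multiplication by $e$ on $B$ factors through $B'\times B''$, and $p\nmid e$. So it suffices to treat $B'$ and $B''$.

The kernel of the map on component groups induced by a finite Galois extension of local fields is killed by the degree of the extension. This is a theorem of McCallum, see \cite[Theorem 1]{ELL96}. By (c), the group $\Phi(B'')$ is therefore killed by $p-1$.

Let $\mathcal{B}'$ be the N\'eron model of $B'$ over $\Z_p$, and put $g=\dim B'$. By (c), the identity component of its special fibre is a torus. Hence $\mathcal{B}'[p]$ is separated, flat and quasi-finite \cite[Section 7.3]{BLR90}, and its special fibre has order $p^g\,|\Phi(B')[p]|$. The generic fibre of its finite part is a $\T[G_p]$-submodule $N\subset B'[p]$ of that order.

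Let $\m$ be a maximal ideal in the support of $B'[p]$. It comes from the Hecke algebra of $\Gamma_0(p)$. For such an ideal, Mazur proved that $\rb_\m$ can be reducible only if the residue characteristic divides $n$ \cite[Chapter II, Propositions 9.7 and 14.1]{Maz77}. Since $p\nmid n$, the representation $\rb_\m$ is irreducible. It is odd, hence absolutely irreducible. It also has determinant $\omega$ and is unramified outside $p$. By Lemma \ref{lem level one}, it is not finite at $p$.

Choose a composition series of the $\T[G]$-module $B'[p]$, and give $N$ the induced filtration. By Lemma \ref{lem ss}, each graded piece of $B'[p]$ is one of the two-dimensional spaces $\rb_\m$. The corresponding piece of $N$ is a subspace which is finite at $p$, so it has dimension at most $1$. Hence $|N|\leqslant|B'[p]|^{1/2}=p^g$, and $\Phi(B')[p]=0$.
\end{proof}

To pass to quotients, we use Grothendieck's pairing
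\begin{equation} \label{eq pairing}
\Phi(A)\times\Phi(A^\vee)\longrightarrow\Q/\Z.
\end{equation}
It is functorial in the abelian variety $A$, and it is perfect because the residue field is finite \cite{McC86}.

\begin{proof}[Proof of Theorem \ref{thm main}]
For abelian subvarieties, combine Propositions \ref{pro ell part} and \ref{pro p part}. If $A$ is an optimal quotient of $J$, then the dual map $A^\vee\to J^\vee\cong J$ is a closed immersion. Hence $\Phi(A^\vee)=0$, and $\Phi(A)=0$ by \eqref{eq pairing}.
\end{proof}

\section{The intermediate curves} \label{sec JH}

Fix a subgroup $H$ of $\Delta$, and write $\pi\colon X\to X_H(p)$ and $\nu\colon X_H(p)\to X_0(p)$ for the natural maps. By descent of line bundles, $\Sigma_H=\ker\pi^*$ is the group of characters $H\to\Qb^\times$ which are trivial on the stabiliser of every point of $X$; compare \cite{LO91}. The diamond operators are defined over $\Q$, so $G$ acts on these characters through their values. Thus $\Sigma_H$ is cyclic, of order prime to $p$, and unramified at $p$. The group $\Sigma_\Delta$ is the Shimura subgroup of $J_0(p)$, which has order $n$ \cite[Section II.11]{Maz77}.

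In this description, $\nu^*\colon\Sigma_\Delta\to\Sigma_H$ is restriction of characters. The norm $\nu_*\colon\Sigma_H\to\Sigma_\Delta$ is composition with the transfer $\Delta\to H$, which is the map $d\mapsto d^{[\Delta:H]}$. The transfer is surjective because $\Delta$ is cyclic. Hence $\nu_*$ is injective on $\Sigma_H$.

\begin{lemma} \label{lem surj}
For every abelian subvariety $B$ of $J_H(p)$, the specialisation map $B\cap\Sigma_H\to\Phi(B)$ is surjective.
\end{lemma}

\begin{proof}
Put $S=B\cap\Sigma_H$ and $B_1=\pi^*B\subset J$. The isogeny $B\to B_1$ has kernel $S$, so multiplication by $|S|$ on $\Phi(B)$ factors through $\Phi(B_1)=0$. In particular $\Phi(B)[p]=0$.

Let $\ell\neq p$, and let $D$ be the maximal divisible subgroup of $B[\ell^\infty]^{I_p}$. The image of $D$ in $B_1[\ell^\infty]^{I_p}$ is a divisible subgroup of full corank. By Proposition \ref{pro ell part}, it is the whole group. Therefore $B[\ell^\infty]^{I_p}=D+S[\ell^\infty]$, and we conclude with \eqref{eq Phi}.
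\end{proof}

\begin{proof}[Proof of Theorem \ref{thm JH}]
By Lemma \ref{lem surj}, the map $\Sigma_\Delta\to\Phi(J_0(p))$ is surjective. Both groups have order $n$, so it is injective. The composition
\begin{equation*}
B\cap\Sigma_H\longrightarrow\Phi(B)\longrightarrow\Phi(J_H(p))\xrightarrow{\ \nu_*\ }\Phi(J_0(p))
\end{equation*}
coincides with $\nu_*\colon B\cap\Sigma_H\to\Sigma_\Delta$ followed by specialisation, so it is injective too. Its first arrow is surjective by Lemma \ref{lem surj}. Hence the first arrow is an isomorphism and the second is injective. The assertions about an optimal quotient $A$ follow by taking $B=A^\vee$ and using \eqref{eq pairing}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor newforms}]
Let $B_H=A_{f,H}^\vee\subset J_H(p)$. By Theorem \ref{thm JH}, we have to compute $|B_H\cap\Sigma_H|$.

If $\varepsilon\neq1$, then $B_H$ has no isogeny factor in common with $J_0(p)$, so $\nu_*B_H=0$. Since $\nu_*$ is injective on $\Sigma_H$, we get $B_H\cap\Sigma_H=0$.

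If $\varepsilon=1$, consider the isogenies
\begin{equation*}
B_\Delta\xrightarrow{\ \nu^*\ }B_H\xrightarrow{\ \pi^*\ }\pi^*B_H.
\end{equation*}
The kernel of their composition is $B_\Delta\cap\Sigma_\Delta$. By Theorem \ref{thm JH}, this is the subgroup of order $n_f$ in the cyclic group of characters of $\Delta$. The kernel of the first isogeny consists of those of its elements which are trivial on $H$, and has order $\gcd(n_f,[\Delta:H])$. The kernel $B_H\cap\Sigma_H$ of the second therefore has order $n_f/\gcd(n_f,[\Delta:H])$.
\end{proof}

\end{document}
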